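\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the entropic selection principle]{A short proof of the entropic selection principle for the 1D Euler-alignment system}
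\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leslie and Tan selected a weak solution of the 1D Euler-alignment system by proving that a nonlocal scalar balance law is wellposed and is approximated by sticky particle Cucker--Smale dynamics. We give a short, self-contained proof of their theorem, for the same data and the same bounded or weakly singular protocols. Written for the quantile function, the entropy inequalities telescope when they are tested along particle trajectories. The result is one estimate that compares an arbitrary entropy solution with an arbitrary particle solution. Existence, uniqueness, stability and convergence all follow from it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the Euler-alignment system on the line,
\begin{equation}\label{e:EA}
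\left\{\begin{array}{rcl}
\p_t\rho+\p_x(\rho u)&=&0,\\
\p_t(\rho u)+\p_x(\rho u^2)&=&\rho\,(\phi*(\rho u))-\rho u\,(\phi*\rho),
\end{array}\right.
\end{equation}
a hydrodynamic form of the Cucker--Smale model of flocking \cite{CS}. The density $\rho(t)$ is a compactly supported probability measure, and the velocity $u$ is bounded. The \emph{communication protocol} $\phi\ge0$ is even, locally integrable, and nonincreasing on $(0,\infty)$. It may be unbounded at the origin.

\subsection{Weak solutions and the scalar balance law}
Smooth solutions of \eqref{e:EA} can break down in finite time \cite{CCTT}, and weak solutions are not unique. Building on the treatment of the case $\phi\equiv0$ by Brenier and Grenier \cite{BG}, Leslie and Tan \cite{LT} singled out one weak solution by setting $\rho=\p_xM$ and $\rho u=-\p_tM$, where $M$ is the entropy solution of
\begin{equation}\label{e:BL}
\p_tM+\p_x(A(M))=(\phi*M)\,\p_xM,\qquad M(\cdot,0)=M^0,
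\end{equation}
for a flux $A$ computed from the initial data. Their main theorem \cite[Theorem 5.1]{LT} says that the entropy solution exists, is unique and stable, and is a limit of sticky particle solutions.

\subsection{Existing proofs and related work}
In \cite{LT}, existence is proved by checking the Rankine--Hugoniot and Oleinik conditions for particles and extracting a limit with Helly's theorem. Uniqueness and stability require a separate argument, which combines Kru\v{z}kov's doubling of variables \cite{Kr} with the $BV$ chain rule and a cancellation in the nonlocal term. The recent extensions to Poisson forces \cite{LT26} and to unidirectional flows \cite{AL} also double the variables.

The closest work to ours is that of Galtung \cite{G}. Following Natile and Savar\'e \cite{NS} and Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}, he constructs the quantile function of $\rho$ as an $L^2$ gradient flow, using the theory of maximal monotone operators. He shows that the flow is a limit of sticky particles and that it yields an entropy solution of \eqref{e:BL}. His construction allows square-integrable data, which we do not consider. To know that \emph{every} entropy solution arises in this way one needs uniqueness for \eqref{e:BL}, and the proofs of this known to us use doubling. Equivalences between gradient flows and entropy solutions for other forces appear in \cite{BCDP,CG}.

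Several of our ingredients are borrowed. The first-order form of the particle system is from \cite{HPZ,LT}. Lemma \ref{l:bary} is the barycentric lemma of \cite{BG,LT}, in the dual form used in \cite{NS}. The monotonicity of the nonlocal term in quantile variables, and the use of stability to prove convergence of the particles, appear in \cite{G}. For $\phi\equiv0$, contraction of quantile functions is proved in \cite{BBL}, and stability with respect to the flux in the form \eqref{e:stab} is in \cite{JR}. Comparing an entropy solution with an approximate one in a smoothed $L^1$ distance goes back to Kuznetsov \cite{Ku}.

\subsection{Main results and structure of the paper}
Our contribution is the proof of Proposition \ref{p:comp}, which bounds the distance between any entropy solution and any particle solution by adding up $N$ entropy inequalities. The bound involves the $L^1$ norm, rather than the supremum, of the difference of the flux derivatives. Particle approximations therefore form a Cauchy sequence, and every entropy solution must equal its limit. We obtain the following.
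\begin{itemize}
\item \textbf{Existence, uniqueness, approximability and stability.} Theorem \ref{t:main} contains all of \cite[Theorem 5.1]{LT}, with a sharper stability bound.
\item \textbf{The selection principle.} Theorem \ref{t:select} recovers the weak solution of \eqref{e:EA}, as in \cite[Theorem 6.3]{LT}.
\item \textbf{Convergence rate.} Theorem \ref{t:rate} gives a rate for the particle approximation that does not depend on the singularity of $\phi$.
\end{itemize}
The proofs use only basic measure theory and the Cauchy--Lipschitz theorem. They need no doubling of variables, $BV$ calculus, compactness argument or monotone operator theory. We do not revisit the flocking results of \cite{LT}.

\subsubsection*{Outline}
Section \ref{s:entropy} rewrites the entropy conditions, and Section \ref{s:particles} verifies them for particles. Section \ref{s:main} proves the main theorem. Section \ref{s:EA} returns to \eqref{e:EA}.

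\section{The entropy conditions in the mass variable}\label{s:entropy}

Put $\Phi(x)=\int_0^x\phi$. This function is continuous, odd and nondecreasing, and it is locally Lipschitz away from $0$. If $r=r(t)$ is Lipschitz, then
\begin{equation}\label{e:chain}
\ddt\Phi(r)=\phi(r)\,\dot r\qquad\text{for a.e. $t$ such that } r(t)\ne0.
\end{equation}
Indeed, this is clear when $\dot r(t)=0$, and when $\dot r(t)$ exists and $\phi$ is continuous at $r(t)$. The other times of differentiability are isolated points of countably many level sets of $r$.

\subsection{Quantile functions}
Let $I=(-\frac12,\frac12]$, and write $\|\cdot\|_1$ for the norm of $L^1(I)$. A \emph{profile} is a nondecreasing function $M$ on $\R$, taken right-continuous, with $M(\pm x)=\pm\frac12$ for large $x$. Its \emph{quantile function} $X(m)=\inf\{x:M(x)\ge m\}$, $m\in I$, is characterized by
\begin{equation}\label{e:inverse}
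X(m)\le x\iff m\le M(x).
\end{equation}
This is a bijection between profiles and bounded, nondecreasing, left-continuous functions on $I$. Computing the area between two graphs in both ways gives
\begin{equation}\label{e:area}
\|M-\tM\|_{L^1(\R)}=\|X-\tX\|_1.
\end{equation}
If $f$ is Lipschitz, \eqref{e:inverse} gives $f(M(x))=f(-\frac12)+\int_If'(m)\one_{\{X(m)\le x\}}\dd m$. Hence $\p_xf(M)$ is the finite measure given by
\begin{equation}\label{e:push}
\int_\R\zeta\,\p_xf(M)=\int_I\zeta(X)\,f'\dd m\qquad\text{for bounded Borel }\zeta.
\end{equation}

As in \cite{LT}, $\phi*M(x)$ means $\int_{-r}^r\phi(z)M(x-z)\dd z$ for large $r$. Since $M(x)=\frac12\int_I\sgn(x-X)\dd m$ a.e., Fubini's theorem gives $\phi*M(x)=\int_I\Phi(x-X)\dd m$. We set
\[
F_X(m):=(\phi*M)(X(m))=\int_I\Phi\big(X(m)-X(m')\big)\dd m'.
\]
By bounded convergence, $F_{X_n}\to F_X$ in $L^1(I)$ whenever $X_n\to X$ in $L^1(I)$ with a uniform bound. With the notation $\Delta h=h(m)-h(m')$, the oddness of $\Phi$ gives
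\begin{equation}\label{e:sym}
\int_Ih\,F_X\dd m=\frac12\iint_{I^2}\Delta h\;\Phi(\Delta X)\dd m\dd m'.
\end{equation}

\subsection{Entropy solutions}
Let $M^0$ be a profile, let $A:[-\frac12,\frac12]\to\R$ be Lipschitz, and write $a=A'$.

\begin{DEF}[{\cite[Definition 2.1]{LT}}]\label{d:entropy}
A measurable function $M$ on $\R\times[0,T]$ is an \emph{entropy solution} of \eqref{e:BL} if the following hold.
\begin{itemize}
\item[(i)] Each $M(\cdot,t)$ is nondecreasing, and there is an $R$ with $M(\pm x,t)=\pm\frac12$ for all $x>R$ and all $t$.
\item[(ii)] If $\eta$ is convex and Lipschitz, $q$ is a primitive of $\eta'A'$, and $0\le\zeta\in C_c^\infty(\R\times(0,T))$, then
\begin{equation}\label{e:entropy}
\int_0^T\!\!\int_\R\big[\eta(M)\p_t\zeta+q(M)\p_x\zeta+\zeta\,(\phi*M)\,\p_x\eta(M)\big]\dd x\dd t\ge0.
\end{equation}
\item[(iii)] $\|M(\cdot,t)-M^0\|_{L^1(\R)}\to0$ as $t\to0+$, possibly outside a null set of times.
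\end{itemize}
Solutions that agree almost everywhere are identified.
\end{DEF}

Condition (iii) spells out the initial condition, whose sense is implicit in \cite{LT}. Let $X(\cdot,t)$ be the quantile function of $M(\cdot,t)$. By a \emph{test function} we mean a smooth $Z(x,t)$ that vanishes for $t$ outside a compact subset of $(0,T)$. Define
\[
E(g,Z)=\int_0^T\!\!\int_Ig(m)\,\Big[\p_tZ(X,t)+(a-F_X)\,\p_xZ(X,t)\Big]\dd m\dd t.
\]

\begin{LEMMA}\label{l:entropy}
Assume \textup{(i)}. Then \textup{(ii)} holds if and only if
\begin{equation}\label{e:E}
E(g,Z)\le0\quad\text{for all bounded nondecreasing $g$ and all test functions with }\p_xZ\ge0.
\end{equation}
In that case $E(1,Z)=0$ for every test function $Z$.
\end{LEMMA}

\begin{proof}
Given $\zeta\in C_c^\infty(\R\times(0,T))$, put $Z(x,t)=\int_{-\infty}^x\zeta(y,t)\dd y$ and $g=\eta'$. Integration by parts and \eqref{e:push} show that the three spatial integrals in \eqref{e:entropy} equal
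\[
\eta(\tfrac12)\,\p_tZ(+\infty,t)-\int_Ig\,\p_tZ(X,t)\dd m,\qquad-\int_Iga\,\zeta(X,t)\dd m,\qquad\int_IgF_X\,\zeta(X,t)\dd m.
\]
The boundary term integrates to zero in time, so the left side of \eqref{e:entropy} is $-E(g,Z)$.

Every bounded nondecreasing $g$ is a.e.\ the derivative of a convex Lipschitz $\eta$. Every test function $Z$ reduces to one of the above form, because $E(g,Z)$ is unchanged if we cut off $\p_xZ$ outside $[-R,R]$ or add to $Z$ a test function of $t$ alone. This proves the equivalence. Finally, the choices $\eta(m)=\pm m$ give equality in \eqref{e:entropy} for $\zeta\ge0$, and hence by linearity for all $\zeta$.
\end{proof}

\section{The sticky particle Cucker--Smale dynamics}\label{s:particles}

\subsection{The first-order form}
Take positive masses $m_1,\dots,m_N$ with sum $1$, positions $x_1^0<\dots<x_N^0$, and velocities $v_i^0$. Between collisions the particles obey
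\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad\dot v_i=\sum_{j:\,x_j\ne x_i}m_j\phi(x_i-x_j)(v_j-v_i),
\end{equation}
with locally absolutely continuous $v_i$. Particles that meet stay together, and their new velocity is the mass-weighted mean of their incoming velocities. Velocities are taken right-continuous.

Let $\theta_i=-\frac12+m_1+\dots+m_i$ and $I_i=(\theta_{i-1},\theta_i]$. Put $\psi_i=v_i+\sum_jm_j\Phi(x_i-x_j)$, and define step functions by
\[
Y(m,t)=x_i(t),\qquad b(m)=\psi_i(0)\qquad\text{for }m\in I_i.
\]
Prescribing the initial velocities is the same as prescribing $b$. We call $Y$ the \emph{particle solution with data $(Y^0,b)$}, where $Y^0=Y(\cdot,0)$. The level sets of $Y(\cdot,t)$ are the \emph{clusters} at time $t$. We write $\bar b(m,t)$ for the mean of $b$ over the cluster containing $m$.

\begin{LEMMA}\label{l:ode}
The particle solution exists for all $t\ge0$ and is unique. Its velocity is
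\begin{equation}\label{e:first}
\p_tY=\bar b-F_Y,
\end{equation}
and $|Y(m,t)|\le\|Y^0\|_\infty+t\|b\|_\infty$.
\end{LEMMA}

\begin{proof}
By \eqref{e:chain}, the second equation in \eqref{e:CS} says exactly that $\psi_i$ is constant between collisions. At a collision, $\psi_i-v_i$ is continuous in time and has one value for all the colliding particles. Averaging their $v_i$ is thus the same as averaging their $\psi_i$. The dynamics is therefore equivalent to the rule that clusters move by \eqref{e:first} and merge when they meet.

While the cluster positions are distinct, \eqref{e:first} is a locally Lipschitz system for them. We have $F_Y\ge0$ on the rightmost cluster and $F_Y\le0$ on the leftmost. This gives the bound on $Y$, and so a bound on the speeds over bounded time intervals. Hence the solution continues until some clusters meet. It then restarts with fewer clusters, which happens at most $N-1$ times.
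\end{proof}

\subsection{The barycentric inequality}

\begin{LEMMA}\label{l:bary}
If $C$ is a cluster at time $t$ and $g$ is bounded and nondecreasing on $C$, then
\begin{equation}\label{e:bary}
\int_Cg\,\big(b-\bar b(\cdot,t)\big)\dd m\le0.
\end{equation}
Consequently, the profile with quantile function $Y$ is an entropy solution of \eqref{e:BL} whose flux is a primitive of $b$.
\end{LEMMA}

\begin{proof}
We use induction on the collisions. Initially $b=\bar b$. Suppose that several clusters merge into $C$ at time $t$, and let $\beta=\bar b(\cdot,t-)$. The gaps between them close at time $t$, so their incoming velocities are nonincreasing from left to right. Since $F_Y(\cdot,t)$ is constant on $C$, \eqref{e:first} shows that $\beta$ is nonincreasing on $C$. Its mean over $C$ is $\bar b(\cdot,t)$. Therefore
\[
\int_Cg\,\big(b-\bar b(\cdot,t)\big)\dd m=\int_Cg\,(b-\beta)\dd m+\frac1{2|C|}\iint_{C^2}\Delta g\,\Delta\beta\dd m\dd m'\le0,
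\]
where the first term on the right is nonpositive by the induction hypothesis.

For the last assertion, subtract $\int_Ig\int_0^T\ddt Z(Y,t)\dd t\dd m=0$ from the definition of $E$, with $(Y,b)$ in place of $(X,a)$. By \eqref{e:first},
\[
E(g,Z)=\int_0^T\!\!\int_I\p_xZ(Y,t)\,g\,(b-\bar b)\dd m\dd t.
\]
If $\p_xZ\ge0$, then $\p_xZ(Y,t)$ is a nonnegative constant on each cluster, so \eqref{e:bary} implies \eqref{e:E}. Conditions (i) and (iii) follow from Lemma \ref{l:ode}.
\end{proof}

\section{Wellposedness of the scalar balance law}\label{s:main}

We can now state the main theorem.

\begin{THEOREM}\label{t:main}
Let $M^0$ be nondecreasing with $M^0(\pm x)=\pm\frac12$ for $x\ge R^0$, let $A:[-\frac12,\frac12]\to\R$ be Lipschitz, and let $T>0$.
\begin{itemize}
\item[(a)] \emph{(Existence and uniqueness)} Problem \eqref{e:BL} has exactly one entropy solution $M$. It has bounded variation on $\R\times[0,T]$. It has a representative, used from now on, with $M-M^0\in C([0,T];L^1(\R))$.
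\item[(b)] \emph{(Approximability)} There are explicit step profiles $M_N^0$, and piecewise linear fluxes $A_N$ with breakpoints among the values of $M_N^0$, whose entropy solutions $M_N$ are given by the sticky particle Cucker--Smale dynamics and satisfy
\[
M_N-M\to0\ \text{ in }C([0,T];L^1(\R)),\qquad\p_tM_N(\cdot,t)\wto\p_tM(\cdot,t)\ \text{ as measures, for every }t\in[0,T].
\]
\item[(c)] \emph{(Stability)} If $\tM$ is the entropy solution for another such pair $(\tM^0,\tA)$, then for all $t\ge0$,
\begin{equation}\label{e:stab}
\|M(\cdot,t)-\tM(\cdot,t)\|_{L^1(\R)}\le\|M^0-\tM^0\|_{L^1(\R)}+t\,\|A'-\tA'\|_1.
\end{equation}
In particular, the last term is at most $t\,|A-\tA|_{\mathrm{Lip}}$.
\end{itemize}
\end{THEOREM}

\subsection{Comparison with particle solutions}
All three parts come from the following estimate.

\begin{PROP}\label{p:comp}
Let $X$ be the quantile function of any entropy solution of \eqref{e:BL}, and let $X^0$ be that of $M^0$. Let $Y$ be any particle solution, with data $(Y^0,b)$. Then
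\begin{equation}\label{e:comp}
\|X(t)-Y(t)\|_1\le\|X^0-Y^0\|_1+t\,\|a-b\|_1
\end{equation}
for a.e.\ $t\in[0,T]$, and hence for every $t$ if $X\in C([0,T];L^1(I))$.
\end{PROP}

\begin{proof}
Fix $\varepsilon>0$ and set
\[
H(r)=\sqrt{r^2+\varepsilon^2},\qquad h=H'(X-Y),\qquad D(t)=\int_IH(X-Y)\dd m.
\]
For $0\le\chi\in C_c^\infty(0,T)$, consider the pairs
\begin{align*}
g_0&=1,&Z_0&=-\chi(t)\,H(x-x_1(t)),\\
g_i&=\one_{\{m>\theta_i\}},&Z_i&=\chi(t)\,\big[H(x-x_i(t))-H(x-x_{i+1}(t))\big],\qquad1\le i<N.
\end{align*}
For $i\ge1$ we have $\p_xZ_i\ge0$, because $H$ is convex and $x_i\le x_{i+1}$. Lemma \ref{l:entropy} thus gives $E(g_i,Z_i)\le0$ for all $i\ge0$. (The trajectories are only Lipschitz. Mollify them in time, which preserves their order, and pass to the limit by bounded convergence.) The sum over $i$ telescopes:
\[
\sum_{i=0}^{N-1}g_i(m)Z_i(x,t)=-\chi(t)\,H\big(x-Y(m,t)\big).
\]
Adding the $N$ inequalities, we get $-\int_0^T\chi'D\dd t\le\int_0^T\chi\int_Ih\,(a-F_X-\p_tY)\dd m\dd t$. By \eqref{e:first}, this means that, in the sense of distributions,
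\[
D'\le\int_Ih\,(a-b)\dd m+\int_Ih\,(b-\bar b)\dd m-\int_Ih\,(F_X-F_Y)\dd m.
\]
The first integral is at most $\|a-b\|_1$, since $|h|\le1$. On each cluster $Y$ is constant, so $h$ is nondecreasing there, and the second integral is nonpositive by Lemma \ref{l:bary}. By \eqref{e:sym}, the third integral equals
\[
\frac12\iint_{I^2}\Delta h\;\big[\Phi(\Delta X)-\Phi(\Delta Y)\big]\dd m\dd m'.
\]
It is nonnegative, because $H'$ and $\Phi$ are nondecreasing and so both factors have the sign of $\Delta X-\Delta Y$.

Hence $D'\le\|a-b\|_1$. By (iii) and \eqref{e:area}, it follows that $D(t)\le\int_IH(X^0-Y^0)\dd m+t\|a-b\|_1$ for a.e.\ $t$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\subsection{Existence and approximability}

\subsubsection*{Step 1: The discrete data}
Take $m_i=1/N$ and $x_i^0=X^0(\theta_i)+i/N^2$. The shift makes the positions distinct, so that an atom of $\p_xM^0$ is free to spread when the flux requires it. Let $X_N^0=x_i^0$ on $I_i$, and let $M_N^0$ be the corresponding profile. Let $A_N$ interpolate $A$ linearly between the points $\theta_i$, so that $a_N=A_N'$ is the mean of $a$ on each $I_i$. Then
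\begin{equation}\label{e:data}
\|X_N^0-X^0\|_1\le\frac{2R^0+1}N,\qquad\|a_N\|_\infty\le\|a\|_\infty,\qquad\|a_N-a\|_1\to0.
\end{equation}
The first bound holds because the oscillations of $X^0$ on the cells $I_i$ add up to at most $2R^0$. The limit holds for continuous $a$, and extends to all $a$ because averaging is a contraction in $L^1$.

Let $X_N$ be the particle solution with data $(X_N^0,a_N)$. By Lemma \ref{l:bary}, its profile $M_N$ is an entropy solution for $(M_N^0,A_N)$. By Lemma \ref{l:ode}, on $[0,T]$ we have
\[
|X_N|\le R:=R^0+1+T\|a\|_\infty,\qquad|\p_tX_N|\le L:=\|a\|_\infty+\Phi(2R).
\]

\subsubsection*{Step 2: The limit}
Apply Proposition \ref{p:comp} to $X_{N'}$ and $X_N$. By \eqref{e:data}, the sequence $(X_N)$ is Cauchy in $C([0,T];L^1(I))$. Let $X$ be its limit, with each $X(\cdot,t)$ chosen nondecreasing and left-continuous. Then $X(\cdot,0)=X^0$, and
\begin{equation}\label{e:lip}
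|X|\le R,\qquad|X(m,t)-X(m,s)|\le L|t-s|.
\end{equation}
These bounds hold for a.e.\ $m$, and then for all $m$ by left-continuity. Let $M(\cdot,t)$ be the profile of $X(\cdot,t)$. For every $t$, the functions $X_N$, $a_N$ and $F_{X_N}$ converge in $L^1(I)$, with uniform bounds, to $X$, $a$ and $F_X$. So \eqref{e:E} passes to the limit, and $M$ is an entropy solution. By \eqref{e:area}, it is continuous in time with values in $M^0+L^1(\R)$, and $M_N-M\to0$ in $C([0,T];L^1(\R))$.

\subsubsection*{Step 3: The time derivative}
Define the measure $P(t)=\p_xA(M)-(\phi*M)\p_xM$. By \eqref{e:push},
\begin{equation}\label{e:P}
\int_\R\zeta\dd P(t)=\int_I\zeta(X)\,(a-F_X)\dd m.
\end{equation}
Hence $|P(t)|\le L\,\p_xM(\cdot,t)$, and $P$ is weak-$*$ continuous in $t$. The entropies $\eta(m)=\pm m$ give $\p_tM=-P$ in distributions, so $M$ has bounded variation. By the continuity of $P$, the identity $\p_tM(\cdot,t)=-P(t)$ holds at every $t$, with the derivative taken in the weak-$*$ sense.

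The same statements hold for $M_N$ and the corresponding measure $P_N$. For continuous $\zeta$ and each fixed $t$, the convergences of Step 2 let us pass to the limit in \eqref{e:P}. Thus $P_N(t)\wto P(t)$.

\subsection{Uniqueness and stability}
Let $X^*$ be the quantile function of any entropy solution with data $(M^0,A)$. Apply \eqref{e:comp} to $X^*$ and $X_N$, and let $N\to\infty$. This gives $X^*(t)=X(t)$ for a.e.\ $t$, which completes (a) and (b).

For (c), apply \eqref{e:comp} to $X$ and to the particle approximations $\tX_N$ of $\tM$, with $T\ge t$. Let $N\to\infty$ and use \eqref{e:area}. Theorem \ref{t:main} is proved. \qed

\section{The entropic selection principle}\label{s:EA}

Let $\cP_c(\R)$ be the set of compactly supported probability measures. We give it the Wasserstein distance $\cW_1$, which is the $L^1(\R)$ distance between distribution functions.

When $\phi$ is singular, the two force terms in \eqref{e:EA} need not be finite separately. We let their difference act on $f\in C_c^\infty(\R)$ by
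\begin{equation}\label{e:force}
\frac12\iint_{x\ne y}\big(f(x)-f(y)\big)\,\phi(x-y)\,\big(u(y)-u(x)\big)\dd\rho(x)\dd\rho(y).
\end{equation}
This integral converges absolutely for bounded $u$, since $|r|\phi(r)\le|\Phi(r)|$. By symmetry, it equals $\iint_{x\ne y}f(x)\phi(x-y)(u(y)-u(x))\dd\rho\dd\rho$ whenever the latter converges absolutely, and in particular for bounded $\phi$.

\subsection{Recovery of the weak solution}

\begin{THEOREM}\label{t:select}
Let $\rho^0\in\cP_c(\R)$ and $u^0\in L^\infty(\rho^0)$. Put $M^0(x)=\rho^0((-\infty,x])-\frac12$, and let $A$ be a primitive of
\[
a=(u^0+\Phi*\rho^0)\circ X^0=u^0\circ X^0+F_{X^0}.
\]
Let $M$ be the entropy solution of \eqref{e:BL}, and set $\rho=\p_xM$ and $P=-\p_tM$. Then, for every $T>0$:
\begin{itemize}
\item $\rho\in C([0,T];\cP_c(\R))$, and $P(t)=u(t)\rho(t)$ for a unique $u(t)\in L^\infty(\rho(t))$;
\item $\rho(t)\wto\rho^0$ and $P(t)\wto u^0\rho^0$ as $t\to0+$;
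\item $(\rho,u)$ solves \eqref{e:EA} in the sense of distributions.
\end{itemize}
\end{THEOREM}

\begin{proof}
By \eqref{e:push}, $\rho(t)$ is the image of Lebesgue measure under $X(\cdot,t)$. In particular $a$ is well defined and bounded, so Theorem \ref{t:main} applies. The first assertion follows from \eqref{e:lip} and the bound $|P|\le L\rho$. Formula \eqref{e:P} gives $P(0)=u^0\rho^0$, so the second follows from continuity in time. The continuity equation is the identity $\p_t\p_xM=\p_x\p_tM$. It remains to prove the momentum equation.

\smallskip
\emph{Step 1: $\p_tX=u(X,t)$ almost everywhere.} By \eqref{e:lip} and Fubini's theorem, for a.e.\ $t\in(0,T)$ the derivative $V=\p_tX$ exists for a.e.\ $m$. Fix such a $t$ and put $k=V-u(X,t)$. For smooth $f$, the continuity equation gives
\[
\int_If'(X)\,V\dd m=\ddt\int_\R f\dd\rho=\int_\R f'\dd P=\int_If'(X)\,u(X,t)\dd m.
\]
Thus $\int_I\zeta(X)k\dd m=0$ for all smooth $\zeta$, and hence for all bounded Borel $\zeta$. Taking indicators of half-lines, we see that $K(m)=\int_{-1/2}^mk$ vanishes at both ends of each interval $[M(x-,t),M(x,t)]$.

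In the interior of such an interval, $X(\cdot,t)=x$. For two interior points $m'<m$, the nonnegative function $X(m,\cdot)-X(m',\cdot)$ vanishes at $t$, so $V(m)=V(m')$ when both exist. Therefore $K$ is affine on the interval, and so vanishes on it. These intervals cover $I$, so $k=0$ a.e.

\smallskip
\emph{Step 2: The momentum equation.} For $f\in C_c^\infty(\R)$, \eqref{e:P} and \eqref{e:sym} give
\[
\int_\R f\dd P(t)=\int_If(X)\,a\dd m-\frac12\iint_{I^2}\Delta(f(X))\,\Phi(\Delta X)\dd m\dd m'.
\]
The function $(f(x)-f(y))\Phi(x-y)$ is Lipschitz on $[-R,R]^2$, because $|r|\phi(r)\le|\Phi(r)|$. So both integrands are Lipschitz in $t$, uniformly in $m$ and $m'$, and we may differentiate under the integrals for a.e.\ $t$. Where $\Delta X\ne0$ we use \eqref{e:chain}. Where $\Delta X=0$ the second integrand has derivative zero, since its first factor is Lipschitz in time, its second is continuous, and both vanish. Using \eqref{e:sym} again, now with $h=f'(X)V$, we find
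\[
\ddt\int_\R f\dd P=\int_If'(X)\,V\,(a-F_X)\dd m-\frac12\iint_{\{\Delta X\ne0\}}\Delta(f(X))\,\phi(\Delta X)\,\Delta V\dd m\dd m'.
\]
By Step 1 and \eqref{e:P}, the first term is $\int f'u\dd P=\int f'u^2\dd\rho$, and the second is \eqref{e:force}. This is the momentum equation.
\end{proof}

\subsection{Approximation by sticky particles}
Suppose $\rho^0=\sum m_i\delta_{x_i^0}$, with the atoms listed in increasing order, and $u^0(x_i^0)=v_i^0$. Then the function $a$ of Theorem \ref{t:select} is the function $b$ of Section \ref{s:particles}. By Lemma \ref{l:bary}, uniqueness, \eqref{e:first} and \eqref{e:P}, the selected solution is
\[
\rho(t)=\sum m_i\delta_{x_i(t)},\qquad P(t)=\sum m_iv_i(t)\delta_{x_i(t)}.
\]
In particular, the pairs $(\rho_N,P_N)=(\p_xM_N,-\p_tM_N)$ from Section \ref{s:main} are the selected solutions for their own atomic data.

\begin{THEOREM}\label{t:rate}
In the setting of Theorem \ref{t:select}, $\cW_1(\rho_N(t),\rho(t))\to0$ and $P_N(t)\wto P(t)$ for every $t\ge0$. Suppose moreover that $\supp\rho^0\subset[-R^0,R^0]$ and that $u^0$ is $\beta$-H\"older on $\supp\rho^0$, where $0<\beta\le1$. Then
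\[
\cW_1(\rho_N(t),\rho(t))\le\frac{2R^0+1+2t\,\Phi(2R^0)}{N}+t\,|u^0|_{C^\beta}\Big(\frac{2R^0}N\Big)^{\beta}.
\]
\end{THEOREM}

\begin{proof}
The convergence is Theorem \ref{t:main}(b). For the rate, let $d_i$ be the oscillation of $X^0$ on $I_i$, so that $\sum d_i\le2R^0$. On $I_i$, the difference $|a-a_N|$ is at most the oscillation of $a=u^0\circ X^0+F_{X^0}$. Since $F_{X^0}$ is nondecreasing and $|F_{X^0}|\le\Phi(2R^0)$, Jensen's inequality gives
\[
\|a-a_N\|_1\le\frac{|u^0|_{C^\beta}}N\sum_{i=1}^Nd_i^\beta+\frac{2\Phi(2R^0)}N\le|u^0|_{C^\beta}\Big(\frac{2R^0}N\Big)^\beta+\frac{2\Phi(2R^0)}N.
\]
Insert this and \eqref{e:data} into \eqref{e:comp}.
\end{proof}

For comparison, \cite[Theorem 6.7]{LT} gives the rate $N^{-\min\{s,\beta\}}$ when $\phi(x)\le c|x|^{s-1}$ near the origin.

\end{document}
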